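\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\rmd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\wass}{\mathsf W_2}
\newcommand{\Heat}{\mathsf H}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\sign}{\operatorname{sign}}

\title{A Short Proof of the Minimax Rate for\\
Diffusion Models under Distribution Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A diffusion model is trained on one distribution and may be used on another.
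Luo, Chada, Zhang and Yu determined the minimax score risk in this setting.
It is the sum of a sampling term and a term quadratic in the Wasserstein
radius of the shift. We give a short, self-contained proof of their theorem.
The upper bound comes from exchanging one extra observation with the sample,
at a fixed point of space. The statistical lower bound comes from integrating
the score across a cube, which turns it into a difference of log-densities
and removes all derivative estimates. The shift lower bound uses two point
masses. The proof covers a wider range of parameters, gives larger
lower-bound constants, and reduces the coefficient of the shift term from $2$
to the optimal value $1$. The intrinsic-dimensional rate and the minimax rate
in KL divergence follow in a few lines each.
\end{abstract}

\tableofcontents

\section{Introduction}

A score-based diffusion model adds Gaussian noise to data and learns to undo
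it. The object to be learned is the score, the gradient of the log-density of
the noisy data, at all times in an interval $[t_0,T]$. When the model is
trained on a law $p_0$ and deployed on a nearby law $q_0$, it errs both
because the sample is finite and because the target has moved.

\citet{luo2026} measured these two effects for the Ornstein--Uhlenbeck (OU)
process. Suppose that $p_0$ is supported in a fixed ball of $\R^d$, that $n$
samples from $p_0$ are observed, and that $q_0$ is any law within Wasserstein
distance $\varepsilon$ of $p_0$. Their main result (Theorem~4.4 there) states
that the minimax time-averaged score risk has order
\[
  \frac{1}{n(T-t_0)\,t_0^{d/2}}+\frac{\varepsilon^2}{t_0(T-t_0)}.
\]
Most of their proof concerns the two lower bounds. In each, one must show
that a perturbation of the initial law remains visible in the \emph{gradient}
of the smoothed log-density over a whole interval of times. They do so by two
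separate analyses of the heat flow. This raises a question:
\begin{center}
\textit{Can the robust minimax rate be proved from bounds on densities
alone,\\ without estimating their derivatives?}
\end{center}
We show that it can. Theorem~\ref{thm:main} contains the theorem of
\citet{luo2026}, with their estimator and with constants at least as good as
theirs. Each of the three parts of the proof becomes shorter.

\begin{itemize}
\item \textbf{Upper bound by exchangeability.}
A one-line symmetry argument bounds $\E[p_{t_0}(x)/\hat p_{t_0}(x)]$ at every
point $x$. A pointwise bound can be integrated against any target law. This
replaces the R\'enyi divergence, the variational three-density inequality and
the Bernoulli comparison of the original proof, and it halves the shift term.

\item \textbf{Statistical lower bound by integration across a cell.}
The mean of $\partial_1\log g$ over a cube is determined by the values of $g$
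on two opposite faces. For a perturbation by a step function, these values
are controlled by a single Gaussian probability (Lemma~\ref{lem:cell}). This
replaces the smooth bumps, score envelopes, off-diagonal heat-kernel bound,
energy-persistence estimate and absorption of error terms in Lemmas~B.3--B.6
of \citet{luo2026}. Since we change one cell at a time, no packing is needed.

\item \textbf{Shift lower bound from two point masses.}
Two Gaussians with the same covariance have scores that differ by a constant.
This replaces the oscillatory construction, the Benamou--Brenier formula and
the boundary estimates of their Appendices~C.1--C.4.
\end{itemize}

Appendices~\ref{app:upper}--\ref{app:shift} contain the whole proof of the
main theorem. They use only calculus, elementary inequalities and the joint
convexity of relative entropy. Appendix~\ref{app:further} derives three
further results of \citet{luo2026} from the same lemmas, and the main theorem
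does not depend on it.

\paragraph{Additional Related Work.}
The problem and the estimators are due to \citet{luo2026}, whose proof is the
only earlier one we know. We keep several of their steps and prove them again:
the passage to heat time, the Gaussian domination bound, the two-point
inequality for the score loss, and the reduction to KL divergence through the
relative de Bruijn identity of \citet{verdu2010}. They also use the pair of
point masses, for the KL risk (their Proposition~C.5). We observe that it
suffices for the score risk too.

Our upper bound is a kernel version of the analysis of Laplace's add-one rule.
The expected KL bound for that rule is due to \citet{catoni1997}, and
\citet{mourtada2022} obtain it from exchangeability. On a finite alphabet,
\citet[Section~2.2]{arnon2026} extend it to an arbitrary target law by the
same use of Jensen's inequality that we make.

Our lower bounds follow the hypercube method of \citet{assouad1983}; see
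\citet[Chapter~2]{tsybakov2009}. Step-function perturbations are classical in
density estimation \citep{devroye1987}, and \citet{polyanskiy2021} apply
Assouad's method to the related problem of empirical Bayes regret. The score
lower bounds of \citet{wibisono2024}, \citet{dou2024} and \citet{yu2026} use
smooth bumps, and \citet{luo2026} adapt the construction of \citet{dou2024}.
The step we have not seen in this literature is Lemma~\ref{lem:cell}.

\paragraph{Notation.}
We write $\|\cdot\|$ for the Euclidean norm, $e_1$ for the first basis vector,
$|A|$ for the volume of $A$, and $a\wedge b=\min\{a,b\}$. The set
$\mathcal P_2$ consists of the laws on $\R^d$ with finite second moment,
$\wass$ is the quadratic Wasserstein distance, and $\delta_y$ is the point
mass at $y$. The density of $\mathcal N(0,uI_d)$ is $\varphi_u$, and $\Phi$ is
the standard normal distribution function. We identify a law with its density
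when it has one.

\section{Setting and Problem Formulation}

\subsection{Forward Diffusion}

For $\mu\in\mathcal P_2$ and $t>0$, let $P_t\mu$ be the law of
$e^{-t/2}X+\sqrt{1-e^{-t}}\,Z$, where $X\sim\mu$ and $Z\sim\mathcal N(0,I_d)$
are independent. This OU marginal has a smooth positive density. We write
$p_t=P_tp_0$ and $q_t=P_tq_0$. Throughout, $0<t_0<T<\infty$ and
\[
  \tau_0:=e^{t_0}-1,\qquad \tau_T:=e^T-1.
\]

\subsection{Robust Score Risk}

The loss of a measurable field $s:\R^d\times[t_0,T]\to\R^d$ against a target
$q_0\in\mathcal P_2$ is
\[
  \mathcal L_{q_0}(s):=\frac1{T-t_0}\int_{t_0}^T\!\int_{\R^d}
  \|s(x,t)-\nabla\log q_t(x)\|^2q_t(x)\,\rmd x\,\rmd t .
\]
An estimator $\hat s$ is a field depending measurably on i.i.d.\ observations
$X_1,\dots,X_n\sim p_0$ and possibly on an independent random seed. Let
$\mathcal P_D$ be the set of laws supported in $\{\|x\|\le D\}$. The robust
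risk and its minimax value are
\[
  \mathcal R_{\varepsilon,p_0}(\hat s)
  :=\sup_{q_0:\ \wass(q_0,p_0)\le\varepsilon}\E\,\mathcal L_{q_0}(\hat s),
  \qquad
  \mathfrak R^\star_{n,\varepsilon}
  :=\inf_{\hat s}\sup_{p_0\in\mathcal P_D}
    \mathcal R_{\varepsilon,p_0}(\hat s).
\]

\section{The Cost of Distribution Shift}

\subsection{An Add-One Comparison Principle}

Our upper bounds come from one inequality. It applies to the empirical measure
after $M$ pseudo-observations from a dominating law have been added.

\begin{proposition}\label{prop:addone}
Let $p_0,\nu\in\mathcal P_2$ and $M\ge1$. Suppose that
$P_{t_0}\delta_y\le MP_{t_0}\nu$ on $\R^d$ for every $y$ in the support of
$p_0$. Define
\begin{equation}\label{eq:estimator}
  \hat p_0:=\frac{\sum_{i=1}^n\delta_{X_i}+M\nu}{n+M},\qquad
  \hat p_t:=P_t\hat p_0,\qquad
  \hat s(\cdot,t):=\nabla\log\hat p_t .
\end{equation}
Then, for every $q_0\in\mathcal P_2$,
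\[
  \frac{T-t_0}{2}\,\E\,\mathcal L_{q_0}(\hat s)
  \le\E\,\KL(q_{t_0}\|\hat p_{t_0})
  \le\frac{\wass^2(q_0,p_0)}{2\tau_0}+\log\frac{n+M}{n+1}.
\]
\end{proposition}

\subsection{Optimality of the Shift Term}

The quadratic term is unavoidable even when the reference law is known.

\begin{proposition}\label{prop:shift}
For all $d,n\ge1$ and $\varepsilon\ge0$,
\[
  \inf_{\hat s}\mathcal R_{\varepsilon,\delta_0}(\hat s)
  \ge 2\Phi\Big(-\frac{\varepsilon}{\sqrt{\tau_0}}\Big)
  \Big(1-\frac{\tau_0}{\tau_T}\Big)\frac{\varepsilon^2}{(T-t_0)\tau_0}.
\]
\end{proposition}

The factor in front of $\varepsilon^2/[(T-t_0)\tau_0]$ tends to $1$ as
$\varepsilon^2/\tau_0\to0$ and $\tau_0/\tau_T\to0$. Hence the coefficient of
$\wass^2$ in Proposition~\ref{prop:addone} cannot be lowered.

\citet[Theorem~3.2]{luo2026} take a uniform reference law instead, and obtain
the constant $e^{-4/9}/2592$. The minimax theorem does not need this version,
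but our lemmas give it as well.

\begin{corollary}\label{cor:uniform}
Let $p_0$ be uniform on $[-1,1]^d$. If $t_0\le1/(16\pi^2)$, $2t_0\le T$ and
$0<\varepsilon\le\sqrt{t_0}$, then every estimator satisfies
$\mathcal R_{\varepsilon,p_0}(\hat s)\ge\varepsilon^2/[2400\,t_0(T-t_0)]$.
\end{corollary}

\section{The Finite-Sample Minimax Rate}

Fix $d\ge1$ and $D>0$. The results of this section use the constants
\begin{gather*}
  C_{d,D}:=2e^{d/2}\Big(1+\frac{D^2}{d}\Big)^{d/2},\\
  c_0:=\log\Big(1+\min\Big\{1,\frac{D^2}{4d}\Big\}\Big),\qquad
  c_1:=\frac{27^{-d}}{288}\min\Big\{1,\Big(\frac{D}{4\sqrt d}\Big)^d\Big\}.
\end{gather*}

\subsection{Upper Bound for the Gaussian-Blanket Estimator}

The Gaussian-blanket estimator of \citet{luo2026} is \eqref{eq:estimator} with
\begin{equation}\label{eq:blanket}
  \nu=\mathcal N\Big(0,\frac{D^2}{d}I_d\Big),\qquad
  M=e^{d/2}\Big(1+\frac{D^2}{d\tau_0}\Big)^{d/2}.
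\end{equation}
It makes no use of $\varepsilon$.

\begin{theorem}\label{thm:upper}
If $\tau_0\le1$, then for all $p_0\in\mathcal P_D$, $n\ge1$ and
$\varepsilon\ge0$ this estimator satisfies
\[
  \mathcal R_{\varepsilon,p_0}(\hat s)
  \le\frac{C_{d,D}}{(n+1)(T-t_0)\tau_0^{d/2}}
    +\frac{\varepsilon^2}{(T-t_0)\tau_0}.
\]
\end{theorem}

This is their Theorem~4.2, with $\varepsilon^2$ in place of $2\varepsilon^2$.

\subsection{Minimax Optimality}

The sampling term is necessary with or without a shift.

\begin{theorem}\label{thm:stat}
If $t_0\le c_0$ and $2t_0\le T$, then for all $n\ge1$ and $\varepsilon\ge0$,
\[
  \mathfrak R^\star_{n,\varepsilon}
  \ge\frac{c_1}{T-t_0}\Big(1\wedge\frac1{n\tau_0^{d/2}}\Big).
\]
\end{theorem}

Together with Proposition~\ref{prop:shift}, these two bounds give the main
theorem.

\begin{theorem}[Robust minimax rate]\label{thm:main}
Let $d\ge1$ and $D>0$. If $0<t_0\le c_0$, $2t_0\le T$, $n\tau_0^{d/2}\ge1$ and
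$0\le\varepsilon\le\sqrt{\tau_0}$, then
\begin{equation}\label{eq:main}
  \frac{c_1/2}{T-t_0}
  \bigg[\frac1{n\tau_0^{d/2}}+\frac{\varepsilon^2}{t_0}\bigg]
  \le\mathfrak R^\star_{n,\varepsilon}\le
  \frac{C_{d,D}}{T-t_0}
  \bigg[\frac1{n\tau_0^{d/2}}+\frac{\varepsilon^2}{t_0}\bigg].
\end{equation}
The Gaussian-blanket estimator satisfies the upper bound for all such
$\varepsilon$ at once.
\end{theorem}

\paragraph{Relation to the original statement.}
Theorem~4.4 of \citet{luo2026} has the same upper constant. It also assumes
$D\ge\sqrt d$ and $t_0\le1/(16\pi^2)$, and it covers the smaller range
$\varepsilon\le\sqrt{t_0}$. Its constants $c_0$ and $c_1$ are no larger than
ours, as we check in Appendix~\ref{app:constants}. Theorem~\ref{thm:main}
therefore implies it as stated.

\section{Intrinsic Dimension}

Let $\mathcal P_{k,D}$ consist of the laws in $\mathcal P_D$ that are supported
on some $k$-dimensional linear subspace. The number $k$ is known, the subspace
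is not, and the target $q_0$ may leave it. The next statement recovers
Corollary~D.3 of \citet{luo2026}.

\begin{corollary}\label{cor:subspace}
Let $2\le k\le d$ and $n\ge2$, and assume the hypotheses of
Theorem~\ref{thm:main} with $k$ in place of $d$. Then the minimax risk over
$\mathcal P_{k,D}$ satisfies \eqref{eq:main} with $k$ in place of $d$ (also in
$c_1$) and with upper constant $2C_{k,D}+4kD^2$.
\end{corollary}

\section{From Score Estimation to Generation}

A sampler stopped at time $t_0$ outputs a law $\hat\mu$ that depends on the
data. The corresponding minimax risk, over all possibly randomized
law-valued estimators, is
\[
  \mathfrak K^\star_{n,\varepsilon}
  :=\inf_{\hat\mu}\sup_{p_0\in\mathcal P_D}\
    \sup_{q_0:\ \wass(q_0,p_0)\le\varepsilon}\E\,\KL(q_{t_0}\|\hat\mu).
\]
The following is Theorem~6.1 of \citet{luo2026} with explicit constants. Its
lower bound needs no further separation estimate. We obtain it by applying the
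score lower bounds to the score of a posterior mean.

\begin{corollary}\label{cor:kl}
If $t_0\le c_0$, $n\tau_0^{d/2}\ge1$ and $0\le\varepsilon\le\sqrt{\tau_0}$, then
\[
  \frac{c_1}{4}\bigg[\frac1{n\tau_0^{d/2}}+\frac{\varepsilon^2}{\tau_0}\bigg]
  \le\mathfrak K^\star_{n,\varepsilon}\le
  \frac{C_{d,D}}{2}
  \bigg[\frac1{n\tau_0^{d/2}}+\frac{\varepsilon^2}{\tau_0}\bigg].
\]
\end{corollary}

\section{Discussion}

The score loss involves a gradient, but both halves of the proof integrate the
gradient before estimating anything. In the upper bound, integration over time
gives a relative entropy. In the statistical lower bound, integration across a
cell gives a difference of log-densities.

The upper and lower constants of the sampling term still differ by a factor
exponential in $d$, and we do not determine the sharp constant. We have not
revisited the results of \citet{luo2026} on general plug-in estimators, on the
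initialization of the reverse process, or on neural approximation. The proofs
here use none of them.

\begin{thebibliography}{99}

\bibitem[Aitchison(1975)]{aitchison1975}
J.~Aitchison. Goodness of prediction fit.
\emph{Biometrika}, 62:547--554, 1975.

\bibitem[Arnon et~al.(2026)]{arnon2026}
G.~Arnon, A.~Bogdanov, P.~Lou, G.~Malavolta, A.~Rosen, and L.~Taschin.
Limitations on autoregressive token generation via sequential sampling.
arXiv:2610.14615, 2026.

\bibitem[Assouad(1983)]{assouad1983}
P.~Assouad. Deux remarques sur l'estimation.
\emph{C. R. Acad. Sci. Paris S\'er. I}, 296:1021--1024, 1983.

\bibitem[Catoni(1997)]{catoni1997}
O.~Catoni. The mixture approach to universal model selection.
Technical report, \'Ecole Normale Sup\'erieure, 1997.

\bibitem[Devroye(1987)]{devroye1987}
L.~Devroye. \emph{A Course in Density Estimation}. Birkh\"auser, 1987.

\bibitem[Dou et~al.(2024)]{dou2024}
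Z.~Dou, S.~Kotekal, Z.~Xu, and H.~H. Zhou.
From optimal score matching to optimal sampling. arXiv:2409.07032, 2024.

\bibitem[Luo et~al.(2026)]{luo2026}
W.~Luo, N.~K. Chada, S.~Zhang, and L.~Yu.
Robustness of diffusion models under distribution shift.
arXiv:2609.27546, 2026.

\bibitem[Mourtada and Ga\"iffas(2022)]{mourtada2022}
J.~Mourtada and S.~Ga\"iffas. An improper estimator with optimal excess risk
in misspecified density estimation and logistic regression.
\emph{J. Mach. Learn. Res.}, 23, 2022. arXiv:1912.10784.

\bibitem[Polyanskiy and Wu(2021)]{polyanskiy2021}
Y.~Polyanskiy and Y.~Wu. Sharp regret bounds for empirical Bayes and compound
decision problems. arXiv:2109.03943, 2021.

\bibitem[Tsybakov(2009)]{tsybakov2009}
A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}.
Springer, 2009.

\bibitem[Verd\'u(2010)]{verdu2010}
S.~Verd\'u. Mismatched estimation and relative entropy.
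\emph{IEEE Trans. Inform. Theory}, 56:3712--3720, 2010.

\bibitem[Wibisono et~al.(2024)]{wibisono2024}
A.~Wibisono, Y.~Wu, and K.~Y. Yang.
Optimal score estimation via empirical Bayes smoothing.
arXiv:2402.07747, 2024.

\bibitem[Yu and Yu(2026)]{yu2026}
Y.~Yu and L.~Yu. Diffusion models with heavy-tailed targets: score estimation
and sampling guarantees. arXiv:2601.06715, 2026.

\end{thebibliography}

\appendix

\section{Proofs for the Upper Bound}\label{app:upper}

\subsection{Reduction to Unit Noise}

Write $\Heat_u\mu:=\mu*\varphi_u$ for the heat flow, and set
\[
  \bar D:=D/\sqrt{\tau_0},\qquad
  \bar\varepsilon:=\varepsilon/\sqrt{\tau_0},\qquad
  S:=\tau_T/\tau_0 .
\]
Let $p,q,\hat p$ be the images of $p_0,q_0,\hat p_0$ under
$x\mapsto x/\sqrt{\tau_0}$. Put $u=(e^t-1)/\tau_0$ and
$b_t=e^{-t/2}\sqrt{\tau_0}$. Then $q_t$ is the image of $\Heat_uq$ under
$x\mapsto b_tx$, and $\rmd u=b_t^{-2}\rmd t$. The bijection $s\mapsto\tilde s$
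given by $\tilde s(x,u)=b_ts(b_tx,t)$ therefore satisfies
\[
  (T-t_0)\,\mathcal L_{q_0}(s)=L_q(\tilde s)
  :=\int_1^S\!\int_{\R^d}
  \|\tilde s-\nabla\log\Heat_uq\|^2\,\Heat_uq\,\rmd x\,\rmd u .
\]
Dilations preserve KL divergences and density ratios. We may thus work with
the heat flow on $[1,S]$, the loss $L_q$, the support radius $\bar D$ and the
shift radius $\bar\varepsilon$. If $T\ge2t_0$, then $S\ge e^{t_0}+1>2$.

\subsection{Two Standard Entropy Bounds}

\begin{lemma}\label{lem:entropy}
Let $q,r\in\mathcal P_2$ and $s_r(\cdot,u):=\nabla\log\Heat_ur$. Then
\[
  \KL(\Heat_uq\|\Heat_ur)\le\frac{\wass^2(q,r)}{2u}\quad(u>0),
  \qquad
  L_q(s_r)\le2\,\KL(\Heat_1q\|\Heat_1r).
\]
\end{lemma}

\begin{proof}
The KL divergence between $\mathcal N(y,uI_d)$ and $\mathcal N(y',uI_d)$ is
$\|y-y'\|^2/(2u)$. Averaging over a coupling of $q$ and $r$ and using joint
convexity gives the first bound.

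The functions $g=\Heat_uq$ and $h=\Heat_ur$ are smooth positive solutions of
$\partial_uf=\frac12\Delta f$. Let $F:=g\log(g/h)-g+h$. Then $F\ge0$,
$\int F\,\rmd x=\KL(g\|h)$, and the chain rule gives
\[
  g\,\|\nabla\log(g/h)\|^2=\Delta F-2\partial_uF .
\]
Take a smooth compactly supported $\chi:\R^d\to[0,1]$ with $\chi(0)=1$, and put
$\chi_R(x)=\chi(x/R)$. Integrating by parts and dropping the nonpositive term
at $u=S$ yields
\[
  \int_1^S\!\!\int\chi_R\,g\,\|\nabla\log(g/h)\|^2
  \le2\,\KL(\Heat_1q\|\Heat_1r)
  +\frac{\|\Delta\chi\|_\infty}{R^2}\int_1^S\KL(\Heat_uq\|\Heat_ur)\,\rmd u .
\]
The last integral is finite by the first bound. Let $R\to\infty$ and apply
Fatou's lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:addone}}

The first inequality is Lemma~\ref{lem:entropy} with $r=\hat p$. For the
second, let $X_1,\dots,X_n$ denote the rescaled sample and draw one more
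independent point $X_{n+1}\sim p$. Fix $x$ and put $k_i:=\varphi_1(x-X_i)>0$.
Then $\E k_{n+1}=\Heat_1p(x)$, and the domination hypothesis gives
$(n+M)\Heat_1\hat p(x)\ge k_1+\dots+k_{n+1}$. By independence and then by
symmetry,
\begin{equation}\label{eq:exchange}
  \E\,\frac{\Heat_1p(x)}{\Heat_1\hat p(x)}
  =\E\,\frac{k_{n+1}}{\Heat_1\hat p(x)}
  \le(n+M)\,\E\,\frac{k_{n+1}}{k_1+\dots+k_{n+1}}
  =\frac{n+M}{n+1}.
\end{equation}
Next,
\[
  \KL(\Heat_1q\|\Heat_1\hat p)
  =\KL(\Heat_1q\|\Heat_1p)
  +\int\Heat_1q\,\log\frac{\Heat_1p}{\Heat_1\hat p}\,\rmd x .
\]
By Lemma~\ref{lem:entropy}, both divergences are finite and the one on the
right is at most $\wass^2(q,p)/2=\wass^2(q_0,p_0)/(2\tau_0)$. By Jensen's
inequality and \eqref{eq:exchange}, the integral has expectation at most
$\log\frac{n+M}{n+1}$. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

After rescaling, the law $\nu$ in \eqref{eq:blanket} is $\mathcal N(0,vI_d)$
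with $v=\bar D^2/d$. By Cauchy--Schwarz,
$\|x\|^2/(1+v)\le\|x-y\|^2+\|y\|^2/v$. Hence, for $\|y\|\le\bar D$,
\begin{equation}\label{eq:dominate}
  \frac{\varphi_1(x-y)}{\varphi_{1+v}(x)}
  \le(1+v)^{d/2}e^{\|y\|^2/(2v)}\le M .
\end{equation}
So Proposition~\ref{prop:addone} applies. It remains to note that
$\log\frac{n+M}{n+1}\le\frac{M}{n+1}$, and that $2M\le C_{d,D}\tau_0^{-d/2}$
when $\tau_0\le1$. \qed

\section{Proofs for the Statistical Lower Bound}\label{app:stat}

\subsection{Assouad's Argument for the Score Loss}

For laws $q,q'$ and a measurable set $A\subseteq\R^d$, define the separation
\[
  \Sep_A(q,q'):=\int_1^S\!\int_A(\Heat_uq\wedge\Heat_uq')\,
  \Big\|\nabla\log\frac{\Heat_uq}{\Heat_uq'}\Big\|^2\rmd x\,\rmd u .
\]
The \emph{overlap} of two laws is the total mass of their minimum.

\begin{lemma}\label{lem:assouad}
Let $(p^\sigma,q^\sigma)$, $\sigma\in\{\pm1\}^m$, be pairs of laws, and let
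$A_1,\dots,A_m$ be disjoint measurable sets. Suppose that whenever $\sigma$ and
$\sigma'$ differ exactly in coordinate $j$, the laws $(p^\sigma)^{\otimes n}$
and $(p^{\sigma'})^{\otimes n}$ have overlap at least $\omega$, and
$\Sep_{A_j}(q^\sigma,q^{\sigma'})\ge\alpha$. Then every estimator satisfies
\[
  2^{-m}\sum_\sigma\E_\sigma L_{q^\sigma}(\hat s)\ge\frac{m\omega\alpha}{4},
\]
where under $\E_\sigma$ the sample is drawn from $p^\sigma$.
\end{lemma}

\begin{proof}
Let $L_{\sigma,j}$ be the loss $L_{q^\sigma}$ with $x$ restricted to $A_j$. For
$a,a'\ge0$ and vectors $s,w,w'$,
\[
  a\|s-w\|^2+a'\|s-w'\|^2\ge\tfrac12(a\wedge a')\|w-w'\|^2 .
\]
Hence $L_{\sigma,j}(s)+L_{\sigma',j}(s)\ge\alpha/2$ for every field $s$.
Integrating against the minimum of the two sample laws, and over the seed,
gives
$\E_\sigma L_{\sigma,j}(\hat s)+\E_{\sigma'}L_{\sigma',j}(\hat s)
\ge\omega\alpha/2$. Now average over $\sigma$ and sum over $j$.
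\end{proof}

\subsection{Score Separation on One Cell}

Let $C:=(-2,2)^d$ and $\psi(x):=\sign(x_1)\mathbf 1_C(x)$.

\begin{lemma}\label{lem:cell}
Let $S\ge2$ and $c,\eta>0$. If two probability densities satisfy
\[
  \tfrac c2\,\mathbf 1_C\le f^\pm\le\tfrac{3c}2,\qquad f^+-f^-=2c\eta\psi,
\]
then $\Sep_C(f^+,f^-)\ge\frac29\,27^{-d}\,c|C|\,\eta^2$.
\end{lemma}

\begin{proof}
Fix $u\in[1,2]$ and let $W\sim\mathcal N(0,u)$. Since
$\Phi(\sqrt2)=0.921\ldots$, we have
$\gamma:=\mathbb P(0<W<2)\ge5/12$. Consequently
\begin{gather*}
  \mathbb P(|a+W|<2)\ge\gamma\ge\tfrac13\qquad(|a|\le2),\\
  \E\big[\sign(2+W)\mathbf 1_{\{|2+W|<2\}}\big]
  \ge\gamma-\big(\tfrac12-\gamma\big)\ge\tfrac13 .
\end{gather*}
Both $\Heat_u\mathbf 1_C$ and $\Heat_u\psi$ factor over the coordinates. Thus
$\Heat_u\mathbf 1_C\ge3^{-d}$ on $C$, and $\Heat_u\psi\ge3^{-d}$ on the face
$x_1=2$ of $C$. By oddness, $\Heat_u\psi\le-3^{-d}$ on the face $x_1=-2$.

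Put $g^\pm:=\Heat_uf^\pm$ and $\ell:=\log g^+-\log g^-$. We have
$g^+-g^-=2c\eta\,\Heat_u\psi$ and $0<g^\pm\le3c/2$, and the logarithm has slope
at least $2/(3c)$ on $(0,3c/2]$. So $\ell\ge\frac43\eta3^{-d}$ on the face
$x_1=2$, and $\ell\le-\frac43\eta3^{-d}$ on the face $x_1=-2$. These faces are
at distance $4$, so by the fundamental theorem of calculus the mean of
$\partial_1\ell$ over $C$ is at least $\frac23\eta3^{-d}$. Since
$g^\pm\ge\frac c2\,3^{-d}$ on $C$, Cauchy--Schwarz gives
\[
  \int_C(g^+\wedge g^-)\|\nabla\ell\|^2\,\rmd x
  \ge\frac c2\,3^{-d}\,|C|\Big(\frac23\eta3^{-d}\Big)^2
  =\frac29\,27^{-d}\,c|C|\,\eta^2 .
\]
Integrate over $u\in[1,2]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stat}}

The condition $t_0\le c_0$ gives $\bar D\ge2\sqrt d$, so
$N:=\lfloor\bar D/(2\sqrt d)\rfloor\ge\bar D/(4\sqrt d)$. The cube
$[-2N,2N]^d$ lies in the ball of radius $\bar D$ and contains $m:=N^d$ disjoint
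cells $A_j=z_j+C$. Set
\[
  c:=\frac1{m|C|},\qquad
  \eta:=\frac12\Big(1\wedge\frac mn\Big)^{1/2},\qquad
  f^\sigma(x):=c\sum_{j=1}^m(\mathbf 1_C+\eta\sigma_j\psi)(x-z_j).
\]
Each $f^\sigma$ is a probability density. We take
$p^\sigma=q^\sigma=f^\sigma$, which is allowed for every $\varepsilon\ge0$.

Let $\sigma,\sigma'$ differ exactly in coordinate $j$. Since $\eta\le1/2$,
Lemma~\ref{lem:cell}, translated by $z_j$, gives separation at least
$\alpha=\frac29\,27^{-d}\eta^2/m$ on $A_j$. The two densities agree outside
$A_j$, so
\[
  \int\sqrt{f^\sigma f^{\sigma'}}
  =1-\frac{1-\sqrt{1-\eta^2}}{m}\ge1-\frac{\eta^2}{m}.
\]
Any two densities $a,b$ satisfy Le Cam's inequality
$(\int\sqrt{ab})^2\le\int\min\{a,b\}\int\max\{a,b\}\le2\int a\wedge b$. The
overlap of the sample laws is therefore at least
$\frac12(1-\eta^2/m)^{2n}\ge\frac12(1-2n\eta^2/m)\ge\frac14$.
Lemma~\ref{lem:assouad} now gives
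\begin{equation}\label{eq:bayes-stat}
  2^{-m}\sum_\sigma\E_\sigma L_{q^\sigma}(\hat s)
  \ge\frac{27^{-d}}{288}\Big(1\wedge\frac mn\Big)
  \ge c_1\Big(1\wedge\frac1{n\tau_0^{d/2}}\Big),
\end{equation}
where the last step uses $m\ge(D/(4\sqrt d))^d\tau_0^{-d/2}$. The worst-case
risk is at least this average. \qed

\section{Proofs for the Shift Lower Bound and the Minimax Rate}
\label{app:shift}

\subsection{Proof of Proposition~\ref{prop:shift}}

Apply Lemma~\ref{lem:assouad} with $m=1$, $A_1=\R^d$, $p^\pm=\delta_0$ and
$q^\pm=\delta_{\pm\bar\varepsilon e_1}$. Both targets are at distance
$\bar\varepsilon$ from $\delta_0$. The sample laws coincide, so $\omega=1$. The
Gaussians $\Heat_uq^\pm$ have scores that differ by $2\bar\varepsilon e_1/u$,
and their overlap is
$2\Phi(-\bar\varepsilon/\sqrt u)\ge2\Phi(-\bar\varepsilon)$. Hence
\begin{equation}\label{eq:bayes-shift}
  \frac12\sum_\pm\E\,L_{q^\pm}(\hat s)
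  \ge\frac14\int_1^S2\Phi(-\bar\varepsilon)\,
     \frac{4\bar\varepsilon^2}{u^2}\,\rmd u
  =2\Phi(-\bar\varepsilon)\Big(1-\frac1S\Big)\bar\varepsilon^2 .
\end{equation}
Dividing by $T-t_0$ proves the claim. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Since $t_0\le c_0\le\log2$, we have $\tau_0\le1$ and $t_0\le\tau_0\le2t_0$. The
upper bound follows from Theorem~\ref{thm:upper} and $C_{d,D}\ge1$. As
$\bar\varepsilon\le1$, $S\ge2$ and $\Phi(-1)>1/7$, the right side of
\eqref{eq:bayes-shift} is at least
$\varepsilon^2/(7\tau_0)\ge\varepsilon^2/(14t_0)$. Because
$\delta_0\in\mathcal P_D$ and $c_1\le1/14$, this and Theorem~\ref{thm:stat}
give
\[
  (T-t_0)\,\mathfrak R^\star_{n,\varepsilon}
  \ge\max\bigg\{\frac{c_1}{n\tau_0^{d/2}},\frac{\varepsilon^2}{14t_0}\bigg\}
  \ge\frac{c_1}{2}\bigg[\frac1{n\tau_0^{d/2}}+\frac{\varepsilon^2}{t_0}\bigg].
\]
This completes the proof of the main theorem. \qed

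\section{Proofs of the Corollaries and Comparison of Constants}
\label{app:further}

We use the following remark twice. In Lemma~\ref{lem:assouad}, replace every
$p^\sigma$ and $q^\sigma$ by its product with one fixed law on $\R^{d'}$, and
replace $A_j$ by $A_j\times\R^{d'}$. The new factor cancels in density ratios
and integrates to one, so the overlaps and separations do not change.
Wasserstein distances do not increase.

\subsection{Proof of Corollary~\ref{cor:uniform}}

By the remark it suffices to construct the family for $d=1$. Here
$\tau_0\le1.01\,t_0$ and $b:=\tau_0^{-1/2}\ge12$. The rescaled reference law
$p$ has density $c=1/(2b)$ on $[-b,b]$. This interval contains
$m=\lfloor b/2\rfloor$ disjoint cells $A_j=z_j+C$, and $mc|C|=2m/b\ge5/6$. With
$\eta=\bar\varepsilon/2\le1/2$, take
\[
  p^\sigma=p,\qquad q^\sigma=p+c\eta\sum_j\sigma_j\psi(\cdot-z_j).
\]
The increasing map $z_j+x\mapsto z_j+x-\eta\sigma_j(2-|x|)$ sends $A_j$ onto
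itself and has derivative $q^\sigma/c$. Extended by the identity outside the
cells, these maps transport $q^\sigma$ to $p$ and move no point farther than
$2\eta$. Thus $\wass(q^\sigma,p)\le\bar\varepsilon$. Lemmas~\ref{lem:assouad}
and~\ref{lem:cell}, with $\omega=1$, give
\[
  (T-t_0)\,\mathcal R_{\varepsilon,p_0}(\hat s)
  \ge\frac14\cdot\frac2{243}\cdot\frac56\cdot\frac{\varepsilon^2}{4\tau_0}
  \ge\frac{\varepsilon^2}{2400\,t_0},
\]
as claimed. \qed

\subsection{Proof of Corollary~\ref{cor:subspace}}

For the lower bound, take the two $k$-dimensional families behind
\eqref{eq:bayes-stat} and \eqref{eq:bayes-shift}, and apply the remark with the
point mass at $0\in\R^{d-k}$.

For the upper bound we use the sample-splitting estimator of
\citet[Section~5]{luo2026}. Let $n_1=\lceil n/2\rceil$ and $n_2=n-n_1$. Let
$\Pi$ be the orthogonal projection onto the span $V$ of $X_1,\dots,X_{n_1}$,
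and let $p_0^\Pi$ be the image of $p_0$ under $\Pi$. Apply
\eqref{eq:estimator} to the projections of the other $n_2$ observations, with
$\nu=\mathcal N(0,D^2\Pi/k)$ and $M=e^{k/2}(1+D^2/(k\tau_0))^{k/2}$. The
Gaussian factors orthogonal to $V$ cancel and $\dim V\le k$, so the computation
\eqref{eq:dominate} verifies the domination hypothesis for $p_0^\Pi$.
Proposition~\ref{prop:addone}, applied conditionally on $V$, and the triangle
inequality give
\[
  (T-t_0)\,\mathcal R_{\varepsilon,p_0}(\hat s)
  \le\frac{2\varepsilon^2+2\,\E\,\wass^2(p_0,p_0^\Pi)}{\tau_0}
  +\frac{2M}{n_2+1}.
\]
Among $n_1+1$ vectors in a $k$-dimensional space, those lying outside the span
of the others are linearly independent, so there are at most $k$ of them. By
exchangeability,
\[
  \E\,\wass^2(p_0,p_0^\Pi)\le D^2\,\mathbb P(X_{n_1+1}\notin V)
  \le\frac{kD^2}{n_1+1}.
\]
The claim follows because $n_1+1$ and $n_2+1$ are at least $n/2$,
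$2M\le C_{k,D}\tau_0^{-k/2}$, $\tau_0^{-1}\le\tau_0^{-k/2}$ and
$\tau_0\ge t_0$. \qed

\subsection{Proof of Corollary~\ref{cor:kl}}

For the upper bound, take $\hat\mu=\hat p_{t_0}$ and use
Proposition~\ref{prop:addone} as in the proof of Theorem~\ref{thm:upper}.

For the lower bound, set $T=2t_0$, rescale, and take either of the families
behind \eqref{eq:bayes-stat} and \eqref{eq:bayes-shift}. Draw $\sigma$
uniformly, draw the sample from $p^\sigma$, and let
$r:=\E[q^\sigma\mid X_1,\dots,X_n]$. The posterior mean is Bayes optimal for
the KL loss \citep{aitchison1975}. Indeed, conditioning on the sample and the
seed gives, for every estimator $\hat\mu$,
\[
  \E\,\KL(\Heat_1q^\sigma\|\hat\mu)
  =\E\,\KL(\Heat_1q^\sigma\|\Heat_1r)+\E\,\KL(\Heat_1r\|\hat\mu)
  \ge\tfrac12\,\E\,L_{q^\sigma}(s_r),
\]
where the inequality is Lemma~\ref{lem:entropy}. The field $s_r$ is a score
estimator, so \eqref{eq:bayes-stat} and \eqref{eq:bayes-shift} apply to it.
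Hence
$\mathfrak K^\star_{n,\varepsilon}
\ge\frac12\max\{c_1/(n\tau_0^{d/2}),\,\varepsilon^2/(7\tau_0)\}$,
which implies the stated bound. \qed

\subsection{Comparison of Constants}\label{app:constants}

Write $c_0',c_1'$ for the constants of \citet[Appendix~B.4]{luo2026}. The other
symbols in this paragraph are also theirs. They have $\ell=D/(8\sqrt d)$,
$K_0^2=\max\{1,8A_2/A_1\}$ and $e^{c_0'}-1\le\min\{1,\ell^2/(16K_0^2)\}$, so
$c_0'\le c_0$. Their definition of $c_1'$ reads
\[
  c_1'=\frac{7\kappa}{256}\cdot\frac{A_1}{100\cdot16^dK_0^2}\,
  \min\Big\{1,\Big(\frac{\ell}{2K_0}\Big)^d\Big\},\qquad\kappa\le1 .
\]
Here $A_0,A_1,A_2$ are the squared $L^2$ norms of $w,\nabla w,\Delta w$ for a
smooth bump with $|w|\le1$ supported in $[-1/4,1/4]^d$. Thus $A_0\le2^{-d}$,
and integration by parts gives $A_1^2\le A_0A_2$. It follows that
$A_1/K_0^2\le2^{-d}/8$, and so
\[
  c_1'\le\frac{32^{-d}}{800}
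  \min\Big\{1,\Big(\frac{D}{16\sqrt d}\Big)^d\Big\}\le c_1 .
\]
The lower constant in their Theorem~4.4 is at most $c_1'/2$, and hence at most
the constant $c_1/2$ in \eqref{eq:main}.

\end{document}
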